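# Minimax adaptive tests for the functional linear model with an arbitrary spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax separation distance for testing that the slope vanishes in the functional linear model, when the covariate is Gaussian with unknown eigenfunctions. The result is nonasymptotic and covers every sequence of eigenvalues, every ellipsoid of alternatives and every radius. The usual variance term $\sqrt k/n$ must be replaced by $\sqrt{d_k}/n$, where the effective dimension $d_k$ solves an explicit equation. This dimension has phase transitions in the sample size, and our upper and lower bounds locate them with the same constant. One tuning-free test attains the bound up to a factor of at most $\sqrt{\log\log n}$, for any noise with finite variance.

*Keywords:* functional linear regression, principal component analysis, minimax separation rate, adaptive testing, unknown covariance.

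## 1. Introduction

We observe $n$ independent copies of a pair $(X,Y)$ satisfying
$$Y=\langle X,\theta\rangle+\epsilon .$$
Here $X$ is a centered, square integrable element of a separable Hilbert space $\mathcal H$. Its covariance is $\Gamma=\sum_j\lambda_jV_j\otimes V_j$, with $\lambda_1\ge\lambda_2\ge\dots\ge0$. The noise $\epsilon$ is centered, independent of $X$, and has variance $\sigma^2$. Neither $\Gamma$ nor $\sigma$ is known, and we test $H_0:\theta=0$.

Cardot et al. [3] based a test on $k$ empirical principal components. Hilgert, Mas and Verzelen [9] aggregated such tests over $k$. For fixed error probabilities, their main result (Theorem 6.1) guarantees detection when
$$\|\Gamma^{1/2}\theta\|^2\ge C\sum_{j>k}\lambda_j\langle\theta,V_j\rangle^2+C\sigma^2\,\frac{\sqrt{k\log\log n}+\log\log n}{n}\tag{1}$$
for some dyadic $k\le n^{1/4}/\log^4n$. It assumes eight moments for the scores of $X$, four for the noise, and that $j\lambda_j(1\vee\log^{1+\gamma}j)$ decreases for some $\gamma>0$. Over an ellipsoid with semi-axes $R\sigma a_k$, they also bound the squared separation distance from below by a multiple of
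$$\sup_k\Big[\frac{\sqrt k}{n}\wedge R^2a_k^2\lambda_k\Big].\tag{2}$$
When $a_k^2\lambda_k=k^{-s}$, their upper bounds reach (2) only for $s>7/2$.

Lei [13] obtained a detection boundary over smooth alternatives by scanning principal component regressions. Shang and Cheng [17] and Qu and Wang [16] used roughness penalties. The latter reach the minimax rate under polynomial or exponential decay, for alternatives in a known reproducing kernel Hilbert space. Li, Kim and Wei [14] obtained the rate $\sqrt k/n$ over a class of models of intrinsic dimension $k$. All these rates are those of a problem with known covariance. Yet ignorance of the covariance can matter: in the worst case, it rules out detection once the dimension exceeds a multiple of $n$ (see Kong and Valiant [10]).

Our objective is to compute the cost of this ignorance for each spectrum. For $N>0$ and $\lambda_k>0$, let $d_k(N)$ be the unique positive solution $d$ of
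$$\frac kd+\sum_{j\ge1}\frac{\lambda_j^2}{N(\lambda_j-\lambda_k)^2+d\lambda_k^2}=1.\tag{3}$$
Suppose that $X$ is Gaussian. We prove that the squared minimax separation distance, truncated at one, is of order
$$1\wedge\sup_k\Big[\frac{\sqrt{d_k(N)}}{n}\wedge R^2a_k^2\lambda_k\Big].\tag{4}$$
The upper bound holds with $N=(1-\nu)n$ and the lower bound with $N=(1+\nu)n$, for any fixed $\nu\in(0,1/2]$. We also treat distances larger than one. No assumption is made on the eigenvalues or on $k$.

For the spectra of [9], $d_k$ is of order $k$ as long as $k\lesssim n$, so that (1) extends to this whole range. For larger $k$, or for other spectra, (2) can be too small by a power of $n$.

Section 2 collects preliminaries. Section 3 introduces a scan test, whose power and minimaxity are established in Section 4. Section 5 makes it adaptive and treats non-Gaussian covariates. Limitations are discussed in Section 6. The main proofs are in Section 7, and three random matrix lemmas are proved in Section 8.

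## 2. Preliminaries

### 2.1. Notations

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the norm of $\mathcal H$ and the operator norm, and $\|\cdot\|_F$ for the Frobenius norm. For a random vector or matrix, $\|\cdot\|_p$ is the $L^p$ norm of its Euclidean or operator norm. A scalar added to a matrix stands for a multiple of the identity. We set
$$r(\theta)=\frac{\|\Gamma^{1/2}\theta\|^2}{\|\Gamma^{1/2}\theta\|^2+\sigma^2},\qquad \mathrm{bias}_k(\theta)=\sum_{j>k}\lambda_j\langle\theta,V_j\rangle^2 .$$
Thus $r(\theta)$ is the fraction of the variance of $Y$ explained by $X$. Throughout, $\alpha,\beta>0$ satisfy $\alpha+\beta<1$, and $\nu\in(0,1/2]$.

### 2.2. Karhunen–Loève expansion and effective dimension

Write $X=\sum_j\sqrt{\lambda_j}\,\eta^{(j)}V_j$. Let $z_j\in\mathbb R^n$ contain the $n$ observations of the score $\eta^{(j)}$, and let $b_j=\sqrt{\lambda_j}\langle\theta,V_j\rangle$. The response vector and the Gram matrix $W=(\langle X_i,X_{i'}\rangle)_{i,i'}$ are
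$$\mathbf Y=f+\boldsymbol\epsilon,\qquad f=\sum_jb_jz_j,\qquad W=\sum_j\lambda_jz_jz_j^\top .$$
When $X$ is Gaussian, the $z_j$ are independent standard Gaussian vectors.

Choose uniformly at random an orthonormal eigenbasis of $W$, ordered by decreasing eigenvalue. Let $\widehat\Pi_m$ project onto its first $m$ vectors. For $m\le\operatorname{rank}W$, this is the regression onto the first $m$ empirical principal components.

**Lemma 2.1.** *The dimension $d_k(N)$ is at least $k$ and is non-increasing in $N$. Moreover:*

*(a) if $(j\lambda_j)$ is non-increasing and $k\le N/4$, then $d_k(N)\le6k$;*

*(b) if $\lambda_j=j^{-\gamma}$ with $\gamma>1$, and $N\ge1$, then $d_k(N)\asymp k\vee N(k/N)^{2\gamma}$, with constants depending on $\gamma$.*

**Remark 2.1.** Without the term $k/d$, equation (3) reads $\sum_j\lambda_j^2/|\lambda_j-x|^2=N$ at the complex point $x=\lambda_k(1+\mathrm i\sqrt{d/N})$. This is the imaginary part of the Marchenko–Pastur equation, which governs the overlaps between empirical and population eigenvectors [12]. Informally, $d_k$ counts the directions from which $V_1,\dots,V_k$ cannot be told apart.

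## 3. A scan test

### 3.1. Definition

For $1\le M\le n$, let
$$S_M=\max_{1\le m\le M}\Big(n\frac{|\widehat\Pi_m\mathbf Y|^2}{|\mathbf Y|^2}-m\Big).$$
Let $q_M(\alpha)$ be the $1-\alpha$ quantile of $\max_{m\le M}(n\sum_{i\le m}e_i^2-m)$, where $e$ is uniform on the unit sphere of $\mathbb R^n$.

**Definition 3.1.** The test $T_{\alpha,M}$ rejects $H_0$ when $\mathbf Y\ne0$ and $S_M>q_M(\alpha)$.

Each term of $S_M$ is an increasing function of a Fisher statistic of [9]. Maximizing over partial sums is an idea found in Fan's adaptive Neyman test [4].

### 3.2. Size

**Proposition 3.2.** *If $X$ is Gaussian, or if $\epsilon$ is Gaussian, then $T_{\alpha,M}$ has size at most $\alpha$. Moreover, $q_M(\alpha)\le8\sqrt{Mx}+16x$ with $x=\log(2/\alpha)$.*

## 4. Power and minimaxity of $T_{\alpha,M}$

### 4.1. Power

**Theorem 4.1.** *There are constants $C_1,C_2\ge2$, depending only on $(\alpha,\beta,\nu)$, with the following property. Let $X$ be Gaussian and let $\lambda_k>0$. Put $d=d_k((1-\nu)n)$ and $M=n\wedge\lceil C_1d\rceil$. Then $T_{\alpha,M}$ rejects with probability at least $1-\beta$ whenever*
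$$\|\Gamma^{1/2}\theta\|^2\ge C_2\,\mathrm{bias}_k(\theta)\qquad\text{and}\qquad r(\theta)\ge C_2\frac{\sqrt d}{n}.$$

The noise only needs a finite variance, and $k$ may exceed $n$.

### 4.2. Minimax separation distance over an ellipsoid

Fix a non-increasing summable sequence $\lambda=(\lambda_j)$ with $\lambda_1>0$. Let $\mathcal G(\lambda)$ be the model in which $X$ and $\epsilon$ are Gaussian, the eigenvalues are $\lambda$, and the parameters are $(V_j)$, $\theta$ and $\sigma>0$. Tests in this model may depend on $\lambda$.

**Theorem 4.2.** *There is a constant $C_3$, depending only on $(\alpha,\beta,\nu)$, with the following property. Let $n\ge C_3$, $\lambda_k>0$ and $0<r<1$, with*
$$r\le\frac{\sqrt{d_k((1+\nu)n)}}{C_3\,n}.$$
*Every test of level $\alpha$ in $\mathcal G(\lambda)$ has a type II error larger than $\beta$ at some parameter with $\theta\in\operatorname{span}(V_1,\dots,V_k)$ and $r(\theta)=r$.*

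**Definition 4.3** (as in [9]). For a positive non-increasing sequence $(a_j)$ and $R>0$, let
$$\mathcal E_a(R)=\Big\{\theta:\ \sum_j\langle\theta,V_j\rangle^2/a_j^2\le R^2\sigma^2\Big\}.$$
The minimax separation distance $\rho_*$ is the infimum of the $\rho$ for which some test of level $\alpha$ in $\mathcal G(\lambda)$ has power at least $1-\beta$ whenever $\theta\in\mathcal E_a(R)$ and $\|\Gamma^{1/2}\theta\|\ge\rho\sigma$.

Let $\psi(t)=t/(1-t)$ for $t<1$ and $\psi(t)=\infty$ otherwise, so that $\psi(r(\theta))=\|\Gamma^{1/2}\theta\|^2/\sigma^2$. Define
$$\mathcal R(N,C)=\sup_{k:\lambda_k>0}\Big[\psi\Big(\frac{C\sqrt{d_k(N)}}n\Big)\wedge R^2a_k^2\lambda_k\Big].$$

**Corollary 4.4.** *For every spectrum, every ellipsoid and every $n\ge C_3$,*
$$\mathcal R\big((1+\nu)n,1/C_3\big)\le\rho_*^2\le C_2\,\mathcal R\big((1-\nu)n,C_2\big).$$
*The upper bound is attained by one of the tests $T_{\alpha,M}$.*

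Truncating at one gives (4). Lemma 2.1(b) makes the bounds explicit under polynomial decay.

**Corollary 4.5.** *Let $\lambda_j=j^{-\gamma}$ and $a_j^2\lambda_j=j^{-s}$, with $s\ge\gamma>1$. For large $n$, uniformly in $R$,*
$$\rho_*^2\asymp\begin{cases}R^{2/(1+2s)}\,n^{-2s/(1+2s)},& n^{-1}\le R^2\le n^{s-1/2},\\ n^{-1/2}\,(R^2n^{1/2-s})^{\gamma/(s+\gamma)},& n^{s-1/2}\le R^2\le n^{s+s/(2\gamma)},\\ R^2\,n^{-s-s/(2\gamma)},& R^2\ge n^{s+s/(2\gamma)}.\end{cases}$$

The first line is the rate (2). In the other two, the distance depends on $\gamma$, so it is no longer a function of the sequence $(a_j^2\lambda_j)$ alone.

**Remark 4.1** (A sharp transition). Let $\lambda_1=1+\delta\le2$ and $\lambda_2=\dots=\lambda_{p+1}=1$, with $p\le n$ and all other eigenvalues zero. Fix $t\in(0,1)$ and take $\nu$ small in terms of $t$. For $k=1$, equation (3) is
$$\frac2d+\frac{p}{N\delta^2+d(1+\delta)^2}=1 .$$
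Hence $d_1\asymp1$ if $n\delta^2\ge(1+t)p$, and $d_1\asymp p$ if $n\delta^2\le(1-t)p$.

The detection threshold for $\theta\propto V_1$ therefore jumps from $1/n$ to $\sqrt p/n$ at $\delta=\sqrt{p/n}$. This is the transition of Baik, Ben Arous and Péché [1]; see also Paul [15]. In particular, no test can satisfy (1) for all spectra, even for $k=1$.

## 5. A multiple testing procedure

### 5.1. Definition and size

We aggregate the scan tests by a weighted Bonferroni rule, following Baraud, Huet and Laurent [2]. Let $i_n=\lceil\log_2n\rceil$. For $0\le i\le i_n$, put
$$M_i=2^i\wedge n,\qquad\alpha_i=\frac{\alpha}{4\,[1+\min(i,i_n-i)]^2}.$$

**Definition 5.1.** The test $T_\alpha$ rejects $H_0$ when one of the tests $T_{\alpha_i,M_i}$ does.

Since $\sum_i\alpha_i\le\alpha$, its size is at most $\alpha$ when $X$ or $\epsilon$ is Gaussian.

### 5.2. Power and adaptation

Let $L_n(d)=\log\log\big(e^e\vee(d\wedge n/d)\big)$.

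**Theorem 5.2.** *The constant $C_2$ can be chosen so that the following also holds. Let $X$ be Gaussian. Then $T_\alpha$ rejects with probability at least $1-\beta$ if, for some $k$ with $\lambda_k>0$ and $d=d_k((1-\nu)n)$,*
$$\|\Gamma^{1/2}\theta\|^2\ge C_2\,\mathrm{bias}_k(\theta)\qquad\text{and}\qquad r(\theta)\ge C_2\frac{\sqrt{d\,L_n(d)}}{n}.$$
*Consequently, $T_\alpha$ attains the upper bound of Corollary 4.4, with $d_k$ replaced by $d_kL_n(d_k)$, simultaneously over all spectra and all ellipsoids.*

Suppose that $(j\lambda_j)$ is non-increasing and that $n$ is large. By Lemma 2.1(a), $T_\alpha$ then detects every $\theta$ satisfying
$$\|\Gamma^{1/2}\theta\|^2\ge C\,\mathrm{bias}_k(\theta)+C\sigma^2\frac{\sqrt{k\,L_n(k)}}n\tag{5}$$
for some $k\le n/8$. An iterated logarithm cannot be avoided in general; see [9, Proposition 6.3] and [18]. There is no such loss in Theorem 5.2 when $d\ge n$.

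Under the moment assumptions of [9], we can identify the largest range of $k$ in which (5) is valid.

**Proposition 5.3.** *Let $q\ge4$. Assume that $\sup_j\mathbb E|\eta^{(j)}|^q\le\kappa$, that $\mathbb E\epsilon^4\le\kappa\sigma^4$, and that $j\lambda_j(1\vee\log^{1+\gamma}j)$ is positive and decreasing for some $\gamma>0$. There are constants $c,C$, depending on $(\alpha,\beta,q,\kappa,\gamma)$, such that $T_\alpha$ rejects with probability at least $1-\beta$ if (5) holds for some $k\le cn^{1-2/q}$.*

*Conversely, let $\kappa\ge\kappa(q)$ and $k\ge Cn^{1-2/q}$. For some distribution satisfying these assumptions, with Gaussian noise, no test of level $\alpha$ has power $1-\beta$ uniformly over $\operatorname{span}(V_1,\dots,V_k)$, at any signal-to-noise ratio.*

For $q=8$, the range is $k\lesssim n^{3/4}$, compared with $n^{1/4}/\log^4n$ in (1).

## 6. Discussion

The characterization by $d_k$ concerns Gaussian covariates. Proposition 5.3 shows that it fails under moment conditions alone. We have not proved it for independent non-Gaussian scores. When neither $X$ nor $\epsilon$ is Gaussian, we give no bound on the size of $T_\alpha$, whereas [9] bounds the size of its test by $\alpha+C/\log n$ in its smaller range of $k$.

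We have not tracked the dependence of the constants on $(\alpha,\beta,\nu)$, so the critical window around a jump of $d_k$ is not described. Finally, we do not claim that the factor $L_n$ is necessary for each individual spectrum.

## 7. Main proofs

### 7.1. Additional notations and tools

The positive constants $c,C$ may change from line to line and may depend on $(\alpha,\beta,\nu)$. Rescaling $X$, we assume that $\lambda_k=1$. Put $\delta_j=1-\lambda_j$, and $u_j=\lambda_j/\delta_j$ when $\delta_j\neq0$. For a set $J$ of indices, let
$$W_J=\sum_J\lambda_jz_jz_j^\top,\qquad\tau_J=\sum_J\lambda_j,\qquad B_J=\sum_J\lambda_j^2,\qquad U_J=\sum_Ju_j^2 .$$
With $d=d_k(N)$ and $h_0=\sqrt{d/N}$, equation (3) becomes
$$\frac k{h_0^2}+\sum_j\frac{\lambda_j^2}{\delta_j^2+h_0^2}=N.\tag{6}$$
By the Cauchy–Schwarz inequality, each term of the sum is at most $1+h_0^{-2}$.

Let the $z_j$ be independent standard Gaussian vectors, and let $A=\sum_j\mu_jz_jz_j^\top$ with summable $\mu_j\ge0$. We use three standard facts, together with the equivalence of moments for Gaussian polynomials of bounded degree.

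**(F1)** By Bernstein's inequality on a net of the sphere, with probability at least $1-2e^{-t}$,
$$\Big\|A-\sum\mu_j\Big\|\le C\Big(\sqrt{(n+t)\textstyle\sum\mu_j^2}+(n+t)\max\mu_j\Big).$$

**(F2)** Let $Z$ be an $n\times p$ standard Gaussian matrix with $n\ge2$ and $p\ge n+4$. For $t\ge1$, the inverse of its smallest singular value exceeds $te\sqrt p/(p-n+1)$ with probability at most $t^{-(p-n)}$ [7, Proposition 10.4]. Hence $\|(ZZ^\top)^{-1}\|_4\le C/p$ when $p\ge(1+\nu/4)n$ and $n\ge C$.

**(F3)** If a law has density $g$ with respect to $\mathcal N(0,vI)$, its Kullback divergence from $\mathcal N(0,vI)$ is at most $\frac v2\mathbb E|\nabla\log g|^2$. The expectation is taken under that law [6].

The next two lemmas are used for both the upper and the lower bounds.

**Lemma 7.1.** *For $x>\max_j\mu_j$, let $\zeta_A(x)=nx+\sum_jx\mu_j/(x-\mu_j)$. Then*
$$\big\|(\lambda_{\max}(A)-\zeta_A(x))_+\big\|_4\le Cx\Big(n+\sum_j\frac{\mu_j^2}{(x-\mu_j)^2}\Big)^{1/2}.$$

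**Lemma 7.2.** *Let $z,z_j,\boldsymbol\epsilon$ be independent standard Gaussian vectors and let $\rho\ge0$. Then*
$$\mathbb E\big[z-z_jz_j^\top(\delta_jz+\lambda_j\rho\boldsymbol\epsilon)\ \big|\ \rho z+\boldsymbol\epsilon,\ zz^\top+\lambda_jz_jz_j^\top\big]=0,\tag{7}$$
$$\mathbb E\big[zz^\top-\lambda_jz_jz_j^\top-\delta_jz_jz_j^\top zz^\top\ \big|\ zz^\top+\lambda_jz_jz_j^\top\big]=0.\tag{8}$$

### 7.2. Proof of the type I error bound

*Proof of Proposition 3.2.* Under $H_0$, the eigenbasis of $W$ is independent of $\mathbf Y$. One of the two has a rotation invariant law. The coordinates of $\mathbf Y/|\mathbf Y|$ in that basis are therefore uniform on the sphere, which gives the size.

For the quantile, write $e=g/|g|$ with $g$ standard Gaussian. Then
$$n\sum_{i\le m}e_i^2-m=\frac n{|g|^2}\Big[\sum_{i\le m}(g_i^2-1)+\frac mn(n-|g|^2)\Big].$$
Combine the chi-square bounds of [11, Lemma 1] with Doob's inequality. With probability at least $1-2e^{-x}$, all the partial sums up to $M$ are at most $2\sqrt{Mx}+2x$, and $n-|g|^2\le2\sqrt{nx}$. If $x\le n/16$, then $|g|^2\ge n/2$ and the bound follows. Otherwise the statistic is at most $n<16x$. ∎

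### 7.3. Proofs of the type II error bounds

Let $A_m=\widehat\Pi_m-m/n$. The main step is to show that the scan sees the signal $f$.

**Proposition 7.3.** *There are constants $c_*>0$ and $C_1\ge2$ such that the following holds. Let $X$ be Gaussian, $d=d_k((1-\nu)n)\le c_*n^2$ and $M=n\wedge\lceil C_1d\rceil$. Suppose that $|b|=1$ and $\sum_{j>k}b_j^2\le c_*$. Then, with probability at least $1-\beta/2$,*
$$\max_{m\le M}f^\top A_mf\ge cn\sqrt{M/d}.$$

*Proof.* Let $K$ be a large integer and let $C_1=8\cdot16^K$. We choose $K$ first, and then $c_*\le1/2$.

**Case 1: $h_0\le4^{-K}/2$.** In Steps 1 to 4, the constants do not depend on $K$.

*Step 1: choice of a scale.* Let $\ell(h)=\#\{j:\lambda_j>1-h\}$. Summing a geometric series for each $j$ and using (6), we get
$$\sum_{i=K+1}^{2K}\frac{\ell(2^ih_0)}{(2^ih_0)^2}\le\frac k{h_0^2}+C\sum_{j>k}\frac{\lambda_j^2}{\delta_j^2+h_0^2}\le Cn .$$
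So there is an $h\in[2^Kh_0,4^Kh_0]$ such that $\ell=\ell(h)$ satisfies
$$\omega:=\ell/(nh^2)\le C/K .$$
For large $K$ we have $k\le\ell\le M$ and $n\ge nh^2\ge1/\omega$.

Let $J=\{j>\ell\}$ and $T=W_J$. Since $\delta_j\ge h$ on $J$, equation (6) gives
$$U_J\le(1+4^{-K})(1-\nu)n\le(1-\nu/2)n.\tag{9}$$
Put $\zeta=\zeta_T(1)=n+\sum_Ju_j$ and $\Delta=\nu^2nh/128$. Note that $\sqrt n/\Delta\le C\sqrt\omega$.

*Step 2: each leading score creates an outlying eigenvalue.* Fix $j\le k$. Write $z=z_j$ and $\phi(\mu)=\lambda_{\max}(T+\mu zz^\top)$. We claim that the event
$$\Omega_j=\{\phi(1-h)\le\zeta-2\Delta,\ \ \phi(1)>\zeta-\Delta\}$$
has probability at least $1-C\sqrt\omega$.

For $x\ge x_0:=1-\nu h/8$, inequality (9) gives
$$n\ge\zeta_T'(x)=n-\sum_{i\in J}\frac{\lambda_i^2}{(x-\lambda_i)^2}\ge n-\frac{U_J}{(1-\nu/8)^2}\ge\frac{\nu n}4 .$$
Hence $\zeta_T(x_0)\le\zeta-4\Delta$. Since $1/h\le\sqrt n$, Lemma 7.1 at $x_0$ yields $\mathbb E(\phi(1-h)-\zeta+4\Delta)_+\le C\sqrt n$. Markov's inequality then handles the first condition in $\Omega_j$.

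For the second condition, let
$$W_0=T+zz^\top,\qquad E=\{\phi(1)\le\zeta-\Delta\},\qquad G=(\zeta-W_0)^{-1}\mathbf 1_E.$$
Multiply (8), for the index $i\in J$, by $u_iG$. Take the trace and the expectation, and sum over $i$. Because $(\sum_Ju_i-T)z=(\zeta-W_0)z+(|z|^2-n)z$, we obtain
$$\mathbb E[|z|^2\mathbf 1_E]+\mathbb E[(|z|^2-n)z^\top Gz]=\sum_{i\in J}u_i^2\,\mathbb E[\delta_iz_i^\top Gz_i].\tag{10}$$
The left side is at least $n\mathbb P(E)-Cn^{3/2}/\Delta$.

To bound the right side, let $\Lambda_i=\lambda_{\max}(W_0+\delta_iz_iz_i^\top)$. Then $\delta_iz_iz_i^\top\preceq\Lambda_i-W_0$. Conjugating by $G^{1/2}$ gives
$$\delta_iz_i^\top Gz_i\le\mathbf 1_E+(\Lambda_i-\zeta)_+/\Delta .$$
The matrix defining $\Lambda_i$ has two weights equal to one, and its other weights come from $T$. Lemma 7.1 at $x=1+n^{-1/2}$ therefore gives $\mathbb E(\Lambda_i-\zeta)_+\le C\sqrt n$. Now (10) yields
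$$(n-U_J)\,\mathbb P(E)\le Cn^{3/2}/\Delta,$$
and the claim follows from (9).

*Step 3: the outlying eigenvector is almost in the range of $\widehat\Pi_\ell$.* The function $\phi$ is convex and $\lambda_j\ge1$. So, on $\Omega_j$,
$$\phi(\lambda_j)-\phi(1-h)\ge(\lambda_j-1+h)\Delta/h\ge\lambda_j\Delta .\tag{11}$$
Let $v$ be a unit top eigenvector of $T+\lambda_jzz^\top$. The left side of (11) is at most $(\lambda_j-1+h)(v^\top z)^2$. Hence $y_j=(v^\top z)v\,\mathbf 1_{\Omega_j}$ satisfies
$$z_j^\top y_j=|y_j|^2\ge\Delta/h=\nu^2n/128\qquad\text{on }\Omega_j.$$

Let $P=1-\widehat\Pi_\ell$ and $H=\sum_{i\le\ell,\,i\ne j}\lambda_iz_iz_i^\top$. Let $Q$ project onto the range of $H$. By interlacing, the eigenvalues of $W$ on the range of $P$ lie between the extreme eigenvalues of $T$. It follows that
$$\|PH\|\le2\|T-\tau_J\|+\lambda_j|z|^2 .$$
We also have $(\phi(\lambda_j)-W)Py_j=-PHQy_j$. Since $\lambda_{\max}(T)\le\phi(1-h)$, inequality (11) gives
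$$\Delta\,|Py_j|\le\big(2\|T-\tau_J\|+|z|^2\big)\,|Qy_j| .$$
The projector $Q$ is independent of $(T,z)$, and $\mathbb EQ\preceq\ell/n$. Moreover $B_J\le U_J\le n$. By (F1),
$$\mathbb E|Py_j|^2\le C\ell n^2/\Delta^2\le C\omega n.$$

*Step 4: summing over $j$.* Let $y=\sum_{j\le k}b_jy_j$ and $f_1=\sum_{j\le k}b_jz_j$. Changing the sign of $z_j$ changes the sign of $y_j$. It leaves $P$ and the other $y_i$ unchanged. Cross terms therefore vanish, and
$$\mathbb E|y|^2\le n,\qquad\mathbb E|Py|^2\le C\omega n,\qquad\mathbb E\Big(f_1^\top y-\sum_{j\le k}b_j^2|y_j|^2\Big)^2\le2n .$$
We also have $\mathbb E\sum_{j\le k}b_j^2\mathbf 1_{\Omega_j^c}\le C\sqrt\omega$. For large $K$, Markov's inequality shows that, with probability at least $1-\beta/2$,
$$f_1^\top y\ge cn,\qquad|y|^2+|f_1|^2+|f|^2\le Cn,\qquad|Py|^2\le C\omega n,\qquad|f-f_1|^2\le Cc_*n .$$
Now $|\widehat\Pi_\ell f_1|\,|y|\ge f_1^\top y-|f_1|\,|Py|$. So $|\widehat\Pi_\ell f|^2\ge cn$ for large $K$ and small $c_*$. Since $\ell|f|^2/n\le C\omega n$, we get $f^\top A_\ell f\ge cn$. This suffices, because $M\le(C_1+1)d$.

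**Case 2: $h_0>4^{-K}/2$.** Here $M=n$, and the constants may depend on $K$. Let $h=(h_0\vee1)/\nu$, so that $h\asymp\sqrt{d/n}$. Let $J=\{j:\lambda_j\le h\}$. By (6),
$$|J^c|\le(1+\nu^2)(1-\nu)n\le(1-\nu/2)n,\qquad B_J\le2nh^2 .$$
Observe that $\max_J\lambda_j|z_j|^2\le nh+\big(\sum_J\lambda_j^2(|z_j|^2-n)^2\big)^{1/2}$. With (F1), this shows that the event
$$\Omega=\Big\{\|W_J-\tau_J\|+\max_J\lambda_j|z_j|^2\le\Delta\Big\}$$
has probability at least $1-\beta/4$ for some $\Delta=Cnh\ge n$.

Put $\zeta=\tau_J-2\Delta$. On $\Omega$ we have $W-\lambda_jz_jz_j^\top\succeq\zeta+\Delta$ for every $j$. Also, at least $\nu n/2$ eigenvalues of $W$ are at most $\zeta+3\Delta$. Thus $G=(W-\zeta)^{-1}$ and $t=\operatorname{tr}G$ satisfy
$$0\preceq G\preceq1/\Delta,\qquad\nu n/(6\Delta)\le t\le n/\Delta\le1 .$$

Let $G_j=(W-\lambda_jz_jz_j^\top-\zeta)^{-1}$ when $W-\lambda_jz_jz_j^\top\succeq\zeta+\Delta$, and $G_j=0$ otherwise. This matrix is independent of $z_j$. Put $t_j=z_j^\top G_jz_j$. On $\Omega$,
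$$Gz_j=\frac{G_jz_j}{1+\lambda_jt_j},\qquad|\operatorname{tr}G_j-t|\le\frac1\Delta .$$
Consequently $\mathbb E[|t_j-t|\mathbf 1_\Omega]\le C\sqrt n/\Delta$, and $\mathbb E[(z_i^\top Gz_j)^2\mathbf 1_\Omega]\le n/\Delta^2$ for $i\ne j$. The map $x\mapsto x/(1+\lambda_jx)$ is 1-Lipschitz on $[0,\infty)$, so
$$t-z_j^\top Gz_j\ge\frac{\lambda_jt^2}{1+\lambda_jt}-|t_j-t|\ge\frac{t^2}2\mathbf 1_{j\le k}-|t_j-t| .$$
The variables $z_i^\top Gz_j\mathbf 1_\Omega$, $i<j$, are orthogonal by sign symmetry. Also $\mathbb E\big||f|^2-n\big|\le\sqrt{2n}$. Summing over the indices, we get on $\Omega$
$$t|f|^2/n-f^\top Gf\ge t^2/4-\xi,\qquad\text{where }\ \mathbb E[|\xi|\mathbf 1_\Omega]\le C\sqrt n/\Delta .$$
Since $\Delta\le C\sqrt{c_*}\,n^{3/2}$, the right side is at least $cn^2/\Delta^2$ with probability at least $1-\beta/2$, provided $c_*$ is small.

Let $g_1\le\dots\le g_n\le1/\Delta$ be the eigenvalues of $G$. Summation by parts gives
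$$t|f|^2/n-f^\top Gf=\sum_{m<n}(g_{m+1}-g_m)\,f^\top A_mf .$$
Hence $\max_mf^\top A_mf\ge cn^2/\Delta\ge cn\sqrt{n/d}$. ∎

*Proof of Theorems 4.1 and 5.2.* Normalize $|b|^2+\sigma^2=1$, so that $|b|^2=r:=r(\theta)$. As $r\le1$, we have $d\le n^2/C_2^2$. For large $C_2$, Proposition 7.3 thus applies to $b/|b|$. Let $m\le M$ maximize $f^\top A_mf$.

The statistics are unchanged when the same rotation is applied to $\boldsymbol\epsilon$ and to all the $z_j$. We may therefore replace $\boldsymbol\epsilon$ by $|\boldsymbol\epsilon|e$, with $e$ uniform on the sphere and independent of everything else. Given the design, $\operatorname{tr}A_m=0$ and
$$\mathbb E(e^\top A_me)^2\le2M/n^2,\qquad\mathbb E(f^\top A_me)^2\le|f|^2/n .$$
By Markov's inequality, with probability at least $1-\beta$ we have $|\mathbf Y|^2\le Cn$ and
$$\mathbf Y^\top A_m\mathbf Y\ge cnr\sqrt{M/d}-C\big(\sqrt M+\sqrt{nr}\big).\tag{12}$$
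Now $nr\ge C_2\sqrt d\ge C_2d/M$. For large $C_2$ the first term dominates, and $S_M\ge cnr\sqrt{M/d}$. Since $q_M(\alpha)\le C\sqrt M$, Theorem 4.1 follows.

For Theorem 5.2, let $i$ be the least integer with $2^i\ge M$. Then $S_{M_i}\ge S_M$. We have $2^i\le Cd$ and $2^{i_n-i}\le2(1\vee n/d)$, so $\log(2/\alpha_i)\le C(L_n(d)\wedge M)$. Proposition 3.2 gives $q_{M_i}(\alpha_i)\le C\sqrt{ML_n(d)}$, which proves the power bound. The statement on ellipsoids follows as in the proof of Corollary 4.4 below. ∎

### 7.4. Proof of the minimax lower bound

We prove Theorem 4.2. Let $d=d_k((1+\nu)n)$, so that $d\asymp nh_0^2$. Suppose that $r\le\omega\sqrt d/n$ and $n\ge1/\omega$, with $\omega$ small. We construct a mixture of null distributions and a mixture of alternatives at total variation distance at most $C\sqrt\omega$. No constant depends on $\omega$, so the theorem follows with $C_3=1/\omega$.

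Let $K_0\ge4$ be the universal constant of Lemma 7.4 below. Put $K=(32K_0/\nu)^{1/2}$ and $h=h_0/K$.

**The prior.** Let $J$ be a finite set of indices not containing $k$. Rotate the family $(V_j)_{j\in J\cup\{k\}}$ by a Haar orthogonal matrix. Put $\rho^2=r/(1-r)$. Under the alternative, take $\theta=\rho V_k$ and $\sigma=1$. Under the null, take $\sigma^2=1+\rho^2$.

Write $z=z_k$ and $\mathcal W=zz^\top+W_J$. Under the alternative, $\mathbf Y=\rho z+\boldsymbol\epsilon$. Under the null, $\mathbf Y$ and $\mathcal W$ have the same marginals but are independent.

Under both mixtures, given $(\mathbf Y,\mathcal W)$, the rotated block of the design is uniform among the matrices with Gram matrix $\mathcal W$. The other coordinates are independent of $\mathbf Y$ and of this block. By Pinsker's inequality, it is therefore enough to show that the mutual information under the alternative satisfies
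$$\mathcal I(\mathbf Y;\mathcal W)\le C\omega .$$

**Part A: $d\ge n^2/(4\omega^2)$.** Here $h\ge1$ for small $\omega$. We first find finitely many disjoint sets $J_i$, not containing $k$, such that
$$p_i:=|J_i|\ge(1+\nu/4)n,\qquad\sum_ip_i\mu_i^2\ge cd,\qquad\text{where }\mu_i=\min_{J_i}\lambda_j .$$
If at least $(1+\nu/4)n$ eigenvalues exceed $h$, their indices form a suitable single set. Otherwise (6) gives
$$(1+\nu)n\le(1+\nu/4)(1+2h_0^{-2})n+2h_0^{-2}\sum_{\lambda_j\le h}\lambda_j^2,$$
so the last sum is at least $\nu nh_0^2/4$. Group its terms by the dyadic intervals $(2^{-i}h,2^{1-i}h]$. The index $k$ and the groups with fewer than $2n$ other elements contribute at most $4nh^2\le\nu nh_0^2/8$. Finitely many of the remaining groups are suitable.

Consider one set $J_i$, of size $p$. Let $Z$ be its matrix of scores and $\Lambda$ its diagonal matrix of eigenvalues. By polar decomposition, the density of $W_{J_i}$ at $A\succ0$ is proportional to
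$$(\det A)^{(p-n-1)/2}\int\exp\big(-\tfrac12\operatorname{tr}(AO\Lambda^{-1}O^\top)\big)\,dO,$$
where $O$ runs over the $n\times p$ matrices with orthonormal rows. Extended by zero, this density is $C^1$. Its logarithmic gradient at $W_{J_i}$ is
$$\Xi_i=-\tfrac12\,\mathbb E\big[W_{J_i}^{-1/2}\big(ZZ^\top-(p-n-1)\big)W_{J_i}^{-1/2}\ \big|\ W_{J_i}\big].$$
The Frobenius norm of $ZZ^\top-(p-n-1)$ is at most $Cn\sqrt p$ in $L^4$. By (F2), $\mathbb E\|\Xi_i\|_F^2\le Cn^2/(p_i\mu_i^2)$.

We combine the sets by Stam's argument [19]. Let $J=\bigcup J_i$. The logarithmic gradient $\Xi$ of the density of $W_J$ equals $\mathbb E[\sum_i\pi_i\Xi_i\mid W_J]$ for any probability vector $\pi$. The $\Xi_i$ are independent and centered. Taking $\pi_i\propto p_i\mu_i^2$ gives $\mathbb E\|\Xi\|_F^2\le Cn^2/d$.

Finally, apply (F3) to the law of $z$ given $\mathcal W$:
$$\mathcal I(\mathbf Y;\mathcal W)\le\mathcal I(z;\mathcal W)\le\tfrac12\mathbb E|2\Xi z|^2=2\,\mathbb E\|\Xi\|_F^2\le C\omega^2 .$$

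**Part B: $d<n^2/(4\omega^2)$.** Now $r\le1/2$, and $\rho^2\le2r\le1$. Let $\mathbb E_J$ denote conditional expectation given $\mathbf Y$, $\mathcal W$ and $(z_i)_{i\notin J\cup\{k\}}$. This $\sigma$-field decreases as $J$ grows. Put $w=z-\rho\boldsymbol\epsilon$.

The density of $\mathbf Y$ given $\mathcal W$, relative to $\mathcal N(0,(1+\rho^2)I)$, has logarithmic gradient
$$\frac{\mathbf Y}{1+\rho^2}-\mathbb E_J\boldsymbol\epsilon=\frac{\rho}{1+\rho^2}\,\mathbb E_Jw .$$
By (F3), $\mathcal I(\mathbf Y;\mathcal W)\le\frac r2\|\mathbb E_Jw\|_2^2$. As $d\ge1$, it suffices to find $J$ such that
$$\sqrt r\,\|\mathbb E_Jw\|_2\le C\,\frac{nr+\sqrt{nr}}{\sqrt d}.\tag{13}$$

Suppose that $\delta_j\ne0$ on $J$, and let $\mathcal A_J=\sum_Ju_j(z_jz_j^\top-1)$. Then $\|\mathcal A_J\boldsymbol\epsilon\|_4\le Cn\sqrt{U_J}$. Multiply (7) by $u_j$, use $u_j\lambda_j=u_j-\lambda_j$, and sum over $J$:
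$$\mathbb E_J\Big[\Big(\sum_Ju_j-W_J\Big)w\Big]=\rho\,\mathbb E_J[\mathcal A_J\boldsymbol\epsilon].\tag{14}$$
With $\zeta=n+\sum_Ju_j$, this can be rewritten as
$$(\zeta-\mathcal W)\,\mathbb E_Jw=\mathbb E_J\xi,\qquad\xi=\rho(\mathcal A_J-n)\boldsymbol\epsilon+(n-z^\top w)z .\tag{15}$$
When $U_J\ge n$, we have $\|\xi\|_4\le Cn(\sqrt{rU_J}+1)$.

Put $h'=h\wedge\frac12$. Split the indices $j\ne k$ into
$$J_-=\{\lambda_j\le1-h'\},\qquad J_+=\{\lambda_j>1+h\},$$
and the finite remainder $J_\circ$. For a small constant $c_0$, at least one of the following holds:

1. $k\ge c_0d$;
2. $U_{J_-}\ge(1+\nu/4)n\vee\nu nh_0^2/8$;
3. $|J_+|\ge(1+\nu/4)n$ and $h\ge1$;
4. $B_{J_\circ}\ge\nu nh_0^2/4$.

To see this, suppose that 1 and 4 fail. Then $J_-\cup J_+$ contributes at least $(1+\nu/2)n$ to (6). The contribution of $J_-$ is at most $U_{J_-}/(1+h_0^2)$. That of $J_+$ is at most $|J_+|(1+h_0^{-2})$.

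If $h_0\le K$, the latter is at most $\nu n/4$, because $|J_+|\le k<c_0d$. Then 2 holds. If $h_0>K$, either $J_-$ contributes at least $\nu n/8$, which gives 2, or $J_+$ contributes at least $(1+3\nu/8)n$, which gives 3.

*Case 1.* Here we use the classical prior of [20] instead of a rotation. Fix the eigenbasis and draw $b$ uniformly from $\{\pm\sqrt{r/k}\}^k$. Take $\sigma^2=1-r$ under the alternative and $\sigma^2=1$ under the null.

The second moment of the likelihood ratio is $\mathbb E(1-t)^{-n}$, where $t=b^\top b'$ for two independent draws. The variable $t$ is sub-Gaussian with variance factor $r^2/k$, and $|t|\le1/2$. Hence
$$\mathbb E(1-t)^{-n}\le\mathbb Ee^{nt+nt^2}\le1+Cn^2r^2/k\le1+C\omega^2 .$$
The total variation distance is thus at most $C\omega$.

*Case 2, when 1 fails.* Choose a finite $J\subset J_-$ with $U_J\ge(1+\nu/8)n\vee cnh_0^2$. Then $h'^2U_J\ge cd\ge c/c_0$, where $c$ does not depend on $c_0$. Let $x=1+\nu h'/16$. Since $x-\lambda_j\le(1+\nu/16)\delta_j$ on $J$,
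$$\zeta-\zeta_{\mathcal W}(x)=(x-1)\Big(\sum_J\frac{\lambda_j^2}{\delta_j(x-\lambda_j)}-n\Big)-\frac x{x-1}\ge\frac{\nu(x-1)U_J}{20}-\frac x{x-1}.$$
For small $c_0$, this is at least $2\Delta$ with $\Delta=ch'U_J$.

Let $E=\{\lambda_{\max}(\mathcal W)>\zeta-\Delta\}$. Lemma 7.1 gives $\mathbb P(E)^{1/4}\le C\sqrt{U_J}/\Delta$. We use (15) outside $E$ and Hölder's inequality on $E$:
$$\sqrt r\,\|\mathbb E_Jw\|_2\le\sqrt r\Big(\frac{\|\xi\|_2}\Delta+\|w\|_4\,\mathbb P(E)^{1/4}\Big)\le C\,\frac{nr+\sqrt{nr}}{h'\sqrt{U_J}} .$$
This proves (13).

*Case 3.* Take $J=J_+$, of size $p$ and with score matrix $Z$. Here $u_j\in[-2,-1]$, so $\zeta<0$ and $p\le U_J\le4p$. Thus $\mathcal W-\zeta\succeq hZZ^\top$. By (15) and (F2),
$$\|\mathbb E_Jw\|_2\le Cn(\sqrt{rp}+1)/(hp).$$
Since $p\ge n$ and $h\sqrt n\ge c\sqrt d$, (13) follows.

*Case 4.* The weights $u_j$ may now differ widely, so we treat each scale separately. Split $J_\circ$ into the block $\{\delta_j=0\}$ and blocks of the form
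$$J=\{j\in J_\circ:\ \pm\delta_j\in(h_J/2,h_J]\},\qquad h_J=2^{-i}h,\quad i\ge0 .$$
Discard the blocks with $B_J<K_0nh_J^2$. Together they carry at most $3K_0nh^2\le\nu nh_0^2/8$. The union $J_*$ of the remaining blocks therefore satisfies $B:=B_{J_*}\ge cd$.

**Lemma 7.4.** *If $K_0$ is a large enough universal constant, every remaining block with $\delta_j\ne0$ satisfies*
$$\big\|\mathbb E_J[(W_J-\tau_J)w]\big\|_2\le C(n+\rho n^{3/2}).$$

For such a block, put $\gamma_J=\sum_J\lambda_j^2/\delta_j=\sum_Ju_j-\tau_J$. Then $|\gamma_J|\ge B_J/h_J$ and $B_JU_J\le4\gamma_J^2$. By (14),
$$\mathbb E_Jw=\gamma_J^{-1}\,\mathbb E_J\big[\rho\mathcal A_J\boldsymbol\epsilon+(W_J-\tau_J)w\big].\tag{16}$$
For the block $\{\delta_j=0\}$, identity (7) gives directly
$$\mathbb E_Jw=\rho B_J^{-1}\,\mathbb E_J\sum_J(z_jz_j^\top-1)\boldsymbol\epsilon .$$

Apply $\mathbb E_{J_*}$ to these identities and average them with weights $B_J/B$. The leading terms add up to the conditional expectation of $\rho B^{-1}\sum_jc_j(z_jz_j^\top-1)\boldsymbol\epsilon$, where $\sum c_j^2\le4B$. The summands are orthogonal in $L^2$. Lemma 7.4 bounds the other terms, and $\sum_Jh_J\le4h$. Therefore
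$$\|\mathbb E_{J_*}w\|_2\le\frac{C\rho n}{\sqrt B}+\frac{Ch}B\,(n+\rho n^{3/2}).$$
Since $B\ge cd$ and $h\sqrt n\le\sqrt d$, this proves (13), and hence Theorem 4.2. ∎

### 7.5. Remaining proofs

*Proof of Corollary 4.4.* A slope in $\operatorname{span}(V_1,\dots,V_k)$ with $\|\Gamma^{1/2}\theta\|^2\le\sigma^2R^2a_k^2\lambda_k$ belongs to $\mathcal E_a(R)$. Theorem 4.2 then gives the lower bound.

For the upper bound, let $\mathcal R=\mathcal R((1-\nu)n,C_2)$. Let $k$ be the last index with $R^2a_k^2\lambda_k>\mathcal R$. If there is none, no element of the ellipsoid has $\|\Gamma^{1/2}\theta\|^2>\sigma^2\mathcal R$. Otherwise $\psi(C_2\sqrt{d_k}/n)\le\mathcal R$, and $\mathrm{bias}_k(\theta)\le\sigma^2\mathcal R$ on the ellipsoid. Both conditions of Theorem 4.1 then hold when $\|\Gamma^{1/2}\theta\|^2\ge C_2\sigma^2\mathcal R$. ∎

*Proof of Lemma 2.1 and Corollary 4.5.* The first assertions of the lemma are immediate from (3).

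For (a), the terms of the sum in (3) are at most $1/N+1/d$ for $j\le k$, at most $1/d$ for $k<j\le2k$, and at most $k^2/(N(j-k)^2)$ for $j>2k$. So $1\le3k/d+2k/N$.

For (b), we may assume by (a) that $k>N/4$, so that $h_0\ge1/2$. Then (6) reads
$$\sum_j1\wedge\big((k/j)^\gamma/h_0\big)^2\asymp N,$$
which gives $h_0\asymp(k/N)^\gamma$.

For Corollary 4.5, balance $R^2k^{-s}$ against $\sqrt k/n$ for $k\le n$, and against $n^{-1/2}(k/n)^\gamma$ for $k\ge n$. The term involving $\psi$ becomes infinite at $k\asymp n^{1+1/(2\gamma)}$, which gives the third line. ∎

*Proof of Proposition 5.3.* Constants may now also depend on $(q,\kappa,\gamma)$. Normalize $\sum_{j\le k}b_j^2=1$. Let $\xi=\sum_{j\le k}b_j\eta^{(j)}$ and $f_1=\sum_{j\le k}b_jz_j$.

We have $\mathbb E|\xi|^q\le\kappa k^{q/2}$, so Hölder's inequality gives $\mathbb E\xi^4\le Ck^{q/(q-2)}$. If $k/n^{1-2/q}$ is small enough, Chebyshev's inequality yields $|f_1|^2\ge n/2$ with probability at least $1-\beta/8$.

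Let $m$ be the number of eigenvalues of $W$ above $n/4$. Since $W\succeq f_1f_1^\top$, we have $|(1-\widehat\Pi_m)f_1|^2\le n/4$. With $J=\{j>k\}$, we have $m\le k+16\|W_J\|_F^2/n^2$. The assumption on the eigenvalues gives $B_J\le k$ and $\tau_J\le Ck\log(2k)$. Hence
$$\mathbb E\|W_J\|_F^2\le n^2B_J+Cn\tau_J^2\le Cn^2k .$$
Take the constant in (5) large. With probability at least $1-\beta/2$, we then also have $m\le Ck$, $|f|^2\le Cn$ and $|f-f_1|\le\sqrt n/4$. On this event, $f^\top A_mf\ge cn|b|^2$.

Given the design, $\mathbb E(\boldsymbol\epsilon^\top A_m\boldsymbol\epsilon)^2\le C\sigma^4m$ and $\mathbb E(f^\top A_m\boldsymbol\epsilon)^2\le\sigma^2|f|^2$. After rescaling, (12) thus holds with $d=k$ and $M\asymp k$. Since $\sqrt{kL_n(k)}/n$ is small, (5) makes $r(\theta)$ a large multiple of it. We conclude as for Theorem 5.2.

For the converse, let $p=(1-\alpha-\beta)/(2n)$. Let $\xi$ equal $\pm p^{-1/2}$ with probability $p/2$ each, and zero otherwise. Put $e=k^{-1/2}(1,\dots,1)^\top$. Take $\xi e+(1-ee^\top)g$ for the first $k$ scores, with $g$ an independent standard Gaussian vector. Take the other scores to be independent Gaussians.

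The scores are uncorrelated with unit variance. Their $q$-th moments are at most $\kappa(q)$ when $k\ge p^{-(1-2/q)}$. Choose $\theta$ so that $\langle X,\theta\rangle$ is any multiple of $\xi$. With probability at least $1-np$, all the $\xi_i$ vanish, and the data coincide with null data. The power is thus at most $\alpha+np<1-\beta$. ∎

## 8. Arguments based on Gaussian comparison and rotations

### 8.1. Proof of Lemma 7.1

We use Gordon's comparison process [5]. Han [8] applied such comparisons to the spectral norm of sample covariance matrices.

By monotone convergence, we may assume that there are finitely many $\mu_j$, all positive. Let $Z$ have columns $z_j$. For $|v|=1$ and $\sum y_j^2/\mu_j\le1$, consider the two processes
$$v^\top Zy+g_0|y|\qquad\text{and}\qquad|y|\,g^\top v+\tilde g^\top y,$$
where $g_0,g,\tilde g$ are independent and standard Gaussian. The two processes have the same variances. The covariance of the first exceeds that of the second by
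$$(1-v^\top v')(|y||y'|-y^\top y')\ge0.$$
By Slepian's lemma, the supremum of the first is stochastically smaller than that of the second.

On $\{g_0\ge0\}$, the first supremum is at least $\lambda_{\max}(A)^{1/2}$. By the Cauchy–Schwarz inequality, the square of the second is at most
$$F=x|g|^2+\sum_j\frac{x\mu_j}{x-\mu_j}\,\tilde g_j^2 ,$$
because $|y|^2/x+\sum_jy_j^2(x-\mu_j)/(x\mu_j)\le1$. Hence $\mathbb P(\lambda_{\max}(A)>t)\le2\,\mathbb P(F>t)$.

The mean of $F$ is $\zeta_A(x)$. Its centered $L^4$ norm is at most a constant times its standard deviation, which gives the lemma. ∎

### 8.2. Proof of Lemma 7.2

This is an integration by parts along a symmetry, in the spirit of the Schwinger–Dyson identities of random matrix theory.

Use the coordinates $(z,z_j,\mathbf Y)$, where $\mathbf Y=\rho z+\boldsymbol\epsilon$. Their density is
$$\pi\propto\exp\big(-\tfrac12(|z|^2+|z_j|^2+|\mathbf Y-\rho z|^2)\big).$$
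The vector field $\mathcal D=\lambda_jz_j^\top\nabla_z-z^\top\nabla_{z_j}$ is divergence free. Its flow preserves $\mathbf Y$ and $zz^\top+\lambda_jz_jz_j^\top$. For every polynomial $F$, the variable $\mathcal DF+F\,\mathcal D\log\pi$ therefore has zero conditional mean given these two quantities. Here
$$\mathcal D\log\pi=z_j^\top(\delta_jz+\lambda_j\rho\boldsymbol\epsilon).$$
Taking $F=z_j$ gives (7). Taking $F=z_jz^\top$ and $\rho=0$ gives (8). ∎

### 8.3. Proof of Lemma 7.4

Let $p=|J|$ and $\mu=\max_J\lambda_j$. By construction, $\mu\ge1/2$, $h_J\le2\mu$, and $\lambda_j\ge\mu/2$ on $J$. Hence $B_J\asymp p\mu^2$ and
$$|\gamma_J|\ge B_J/h_J\ge\sqrt{K_0nB_J}\vee p\mu/8 .\tag{17}$$

Let $P$ project onto the range of $\mathcal W=zz^\top+W_J$, and let $D=(\mathcal W-\tau_J-n)P$. We claim that, with probability at least $1-Ce^{-t}$,
$$\|D\|\le C\big(\sqrt{nB_J}+\mu\sqrt{(n+p)t}+\mu t\big),\tag{18}$$
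where the constants are universal.

If $p+1\ge n$, this follows from (F1) and from $\|D\|\le\|W_J-\tau_J\|+|z|^2+n$.

If $p+1<n$, then $h_J^2\le\mu^2/K_0$, so $\mu\le2$. Let $Z$ and $\Lambda$ contain the scores and the eigenvalues indexed by $J\cup\{k\}$. The nonzero eigenvalues of $\mathcal W$ are those of $\Lambda^{1/2}Z^\top Z\Lambda^{1/2}$. Thus
$$\|D\|\le2\|Z^\top Z-n\|+nh_J+\tau_J .$$
The last two terms are at most $C\sqrt{nB_J}$. The first is bounded by (F1), applied in dimension $p+1$. This proves (18).

By (18), $\|D\|_8\le C\sqrt{nB_J}$. Let $E=\{\|D\|>|\gamma_J|/2\}$. Take $K_0$ large, and take $t$ to be a small multiple of $p$. Then (17) and (18) give $\mathbb P(E)\le Ce^{-cp}$.

Since $Pz=z$, a direct computation gives
$$(W_J-\tau_J)w=Dw+\xi',\qquad\xi'=(n-z^\top w)z+\rho\tau_J(1-P)\boldsymbol\epsilon-\rho nP\boldsymbol\epsilon .$$
Almost surely $P=1$, unless $p+1<n$, in which case $\tau_J\le2n$. Hence $\|\xi'\|_2\le C(n+\rho n^{3/2})$. As $D$ is a function of $\mathcal W$, it remains to bound $D\,\mathbb E_Jw$.

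By (16), $(\gamma_J-D)\,\mathbb E_Jw=\mathbb E_J[\rho\mathcal A_J\boldsymbol\epsilon+\xi']$. Outside $E$, we invert $\gamma_J-D$ and use $B_JU_J\le4\gamma_J^2$:
$$\|\mathbf 1_{E^c}D\,\mathbb E_Jw\|_2\le\frac{2\rho\,\|D\|_4\,\|\mathcal A_J\boldsymbol\epsilon\|_4}{|\gamma_J|}+\|\xi'\|_2\le C(n+\rho n^{3/2}).$$
On $E$, Hölder's inequality gives
$$\|\mathbf 1_ED\,\mathbb E_Jw\|_2\le\|D\|_8\,\|w\|_8\,\mathbb P(E)^{1/4}\le Cn\,\mu\sqrt p\,e^{-cp}.$$
This is at most $Cn$ when $\mu\le2$. When $\mu>2$, we have $p+1\ge n$. In Part B we also have $d\le n^2/\omega^2\le n^4$, so $\mu\le1+h\le Cn^{3/2}\le Cp^{3/2}$. The bound $Cn$ holds again. ∎
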